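# Quasinormal modes and the high dimension RN-AdS phase transition: a sharp pressure threshold and the critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when the quasinormal modes of a massless scalar field detect the small/large transition of a charged AdS black hole in high dimension $d$. The results hold for every fixed multipole and overtone, at every fixed reduced pressure, once $d$ is large enough. In the isobaric process the frequency trajectories of the coexisting phases have slopes of opposite sign for $P/P_c<p_*$ and of equal sign for $P/P_c>p_*$. The threshold does not depend on the mode, and $0.25<p_*<0.254$. In the isothermal process the signs always agree. Each of these modes also detects the second order transition, with exponents $1/2$ and $1/3$ and an amplitude that we prove to be nonzero.

## 1 Introduction

The quasinormal modes (QNMs) of an AdS black hole govern the return to equilibrium of the dual field theory [1]. At fixed charge, a Reissner–Nordström-AdS (RN-AdS) black hole has a first order transition between a small and a large phase, ending at a Van der Waals critical point [2, 3]. It is natural to ask how much of this phase diagram the modes can see.

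Liu, Zou and Wang [4] found in $d=4$ that the slope of the fundamental scalar frequency in the complex plane changes sign across the transition. Chabab, El Moumni, Iraoui and Masmar [5] extended the computation to $4\le d\le11$. On the isobar $P=0.1P_c$ they found the sign change in each dimension, while on the isotherm $T=0.74T_c$ it was absent for $d\ge6$. They also concluded that QNMs do not reveal the second order transition.

Other numerical work showed that the slope test becomes unreliable near the critical point [6, 7]. Recent studies find frequencies that pass continuously through that point [8, 9]. For geodesic Lyapunov exponents, a Taylor expansion in the horizon radius gives a jump with exponent $1/2$ [10]. The same argument applies to a QNM only if its derivative with respect to the radius is nonzero. We know of no analytic determination of the slopes, of the range where the test works, or of this derivative.

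We obtain all three in high dimension, using the near and far zones of the large $d$ expansion [11]. Related work covers the hypergeometric near zone of charged AdS holes [12], the normal modes of AdS at large $d$ [13], and the decoupled gravitational modes [14]. Emparan and Tanabe [15] obtained Airy-type modes by treating the horizon as a wall, and noted that small AdS holes have another, longer-lived family. We need that family, including the regime where the wall sits at the bottom of the AdS potential well. Since slopes are derivatives, we prove error estimates that can be differentiated.

Section 2 locates the coexisting phases, and Section 3 computes their frequencies. Sections 4 and 5 treat the isobaric and isothermal processes, each ending with the critical point. Section 6 concludes.

## 2 Critical behavior of RN-AdS black holes at large dimension

Put $n=d-2$. The metric is $-f\,dt^2+dr^2/f+r^2d\Sigma_n^2$, where $d\Sigma_n^2$ is the unit sphere metric and
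$$f=1+\frac{r^2}{L^2}-\frac{m}{r^{n-1}}+\frac{q^2}{r^{2n-2}},\qquad P=\frac{n(n+1)}{16\pi L^2}.$$
The charge is always held fixed. We use the variables
$$s=\ln\frac{r_H}{L},\qquad u=\frac{q^2}{r_H^{2n-2}(1+r_H^2/L^2)} .$$
The standard formulas [2, 5] become
$$4\pi TL=2\sinh s+2[n-(n-1)u]\cosh s,\qquad \frac{q^2}{L^{2n-2}}=2u\,e^{(2n-1)s}\cosh s. \tag{1}$$
At fixed $L$, the Gibbs free energy is a positive multiple of
$$\hat G=e^{ns}[(2n-1)u\cosh s-\sinh s].$$

The critical point has $r_c^{2n-2}=n(2n-1)q^2$ and $e^{2s_c}=(n-1)^2/(n^2+n)$. Thus $s_c=O(1/n)$ and $u_c=O(n^{-2})$. With $\eta=\ln(r_H/r_c)$, the equation of state at fixed $n$ reads
$$\frac{T}{T_c}-1=(2n-1)\left[\frac{\eta^3}{6}+O(\eta^4)+\frac{e^\eta}{4n}\Big(\frac P{P_c}-1\Big)\right]. \tag{2}$$
The equal area rule then places the coexisting phases at
$$\eta\simeq\pm\left[\frac{6(1-T/T_c)}{2n-1}\right]^{1/2}. \tag{3}$$

Below, $C$ and $b$ denote large and small positive constants, independent of $n$.

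**Lemma 1.** *Let $n\to\infty$ with $P/P_c\to p\in(0,1)$. At coexistence the large hole has $s=O(n^{-2})$ and $u=O(e^{-bn})$. The small hole has $e^{2s}\to p$ and $(1-u)\cosh s\to1$. Moreover $T/T_c\to\sqrt p$.*

*Proof.* We have $(q^2/L^{2n-2})^{1/n}\to p$. A hole with $|s|\le n^{-2}$ therefore has exponentially small $u$, lies on the large branch, and has $4\pi TL=2n+o(1)$.

If instead $u$ ranges over a compact part of $(0,1)$, then $e^{2s}\to p$, the hole lies on the small branch, and $4\pi TL/n\to2(1-u)\cosh s$. So the small hole of the same temperature has $(1-u)\cosh s\to1$, and its $\hat G$ is exponentially small.

The large hole has $\hat G\sim\mp n^{-2}$ at $s=\pm n^{-2}$, so the free energies cross between these values. The crossing is unique because $\partial_TG=-S$ and the large hole has the greater entropy. Finally, $4\pi T_cL_c/n\to2$ and $L_c/L\to\sqrt p$. ∎

## 3 Master equation and its solution at large dimension

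### 3.1 Far and near zones

Consider a massless field $e^{-i\omega t}\phi(r)Y_\ell$ with $\ell$ fixed, ingoing at the horizon and normalizable at infinity. Put
$$\Omega=\omega L,\quad \xi=\ln(r/L),\quad \tau=\tanh\xi,\quad x=n(\xi-s),\quad \varrho=(r^{n-1}f)^{1/2}.$$
With primes denoting $\partial_x$, the function $\Psi=\varrho\phi$ obeys
$$\Psi''=U\Psi,\qquad U=\frac{\varrho''}{\varrho}+\frac{\ell(\ell+n-1)f-\omega^2r^2}{n^2f^2}, \tag{4}$$
where
$$f=(1+e^{2\xi})\left\{1+\frac{\cosh s}{\cosh\xi}\left[ue^{-(2-1/n)x}-(1+u)e^{-x}\right]\right\}.$$
Hence $U=U_0+U_1$, with the pure AdS part given by
$$4n^2U_0=(\Omega^2-1)\tau^2+2n\tau+2\ell(\ell+n-1)(1-\tau)+n^2+2-\Omega^2. \tag{5}$$
For bounded $s$, $u$ and $\Omega/n$, we have $|U_1|\le Ce^{-x}$ beyond a large fixed point $x_1$. We allow $u$ a small imaginary part and $s$ an imaginary part $O(n^{-1/2})$, so that Cauchy's estimates will control derivatives.

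We study the modes $\Omega=n+\ell+E$ with $E$ bounded. In the variable $y=(n\xi+1-\ell)/\sqrt{2n}$, equation (4) is $\Psi_{yy}=2nU\Psi$, and
$$2nU_0=\frac{(n\tau+1-\ell)^2}{2n}-E+O\Big(|\tau|^2+\frac1n\Big)=y^2-E+O\Big(\frac{1+|y|^4}{n}\Big). \tag{6}$$
The decaying solution for the potential $y^2-E$ is the parabolic cylinder function $\mathcal D_E(y)=D_{(E-1)/2}(\sqrt2\,y)$.

**Lemma 2.** *For bounded $y$ with $x\ge2\ln n$, the suitably normalized normalizable solution satisfies $(\Psi,\Psi_y)=(\mathcal D_E,\partial_y\mathcal D_E)+O(1/n)$.*

*Proof.* Put $W=2nU$. For $x\ge2\ln n$ we have $2nU_1=O(1/n)$. Choose a bounded point $y_0$ beyond which $W$ and $y^2-E$ have real parts at least 1. Integration by parts gives
$$-\operatorname{Re}(\bar\Psi\Psi_y)(y_0)=\int_{y_0}^\infty\left(|\Psi_y|^2+\operatorname{Re}W\,|\Psi|^2\right)dy. \tag{7}$$
Thus $\Psi(y_0)\ne0$, and the same holds for $\mathcal D_E$. Normalize both to 1 at $y_0$. Then $\|\Psi\|_{L^2}^2\le|\Psi_y(y_0)|$. Green's identity, (6) and the Gaussian decay of $\mathcal D_E$ give
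$$|\Psi_y-\partial_y\mathcal D_E|(y_0)=\Big|\int_{y_0}^\infty(W-y^2+E)\Psi\mathcal D_E\,dy\Big|\le\frac Cn\|\Psi\|_{L^2}.$$
So $\Psi_y(y_0)$ is bounded and the difference is $O(1/n)$. Gronwall's inequality extends this to bounded $y$. ∎

For the near zone, let $n\to\infty$ at fixed $R=e^x$ and put
$$w=\lim\frac{\Omega}{2n\cosh s},\qquad \nu=\sqrt{\tfrac14-w^2},\qquad a=\frac w{1-u},\qquad c=w\,\frac{1+u}{1-u}.$$
For our modes $w=1/(2\cosh s)$. The equation tends to
$$\Delta\partial_R(\Delta\partial_R\phi)+w^2R^2\phi=0,\qquad \Delta=(R-1)(R-u).$$
Its ingoing solution is
$$\phi=(R-1)^{-ia}(R-u)^{iua}\,{}_2F_1\Big(\tfrac12+\nu-iw,\ \tfrac12-\nu-iw;\ 1-2ia;\ \frac{1-R}{1-u}\Big). \tag{8}$$
The function $x^2U$ is analytic near $x=0$ and converges there, and the two exponents do not differ by a nonzero integer. The ingoing Frobenius solution at finite $n$ therefore converges to (8), locally uniformly in $x$ and the parameters.

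The hypergeometric connection formulas [16] give the behavior as $x\to\infty$. For $0<\nu<1/2$,
$$\Psi_{\rm in}\propto e^{\nu x}+Ke^{-\nu x}+O(e^{(\nu-1)x}),\qquad K=(1-u)^{2\nu}\frac{\Gamma(-2\nu)}{\Gamma(2\nu)}g(w)g(c), \tag{9}$$
where $g(v)=\Gamma(\frac12+\nu-iv)/\Gamma(\frac12-\nu-iv)$. For $\nu=0$, with $\psi$ the digamma function,
$$\Psi_{\rm in}\propto x-\Lambda(u)+O(xe^{-x}),\qquad \Lambda=\ln(1-u)+\psi\big(\tfrac{1-i}2\big)+\psi\big(\tfrac12-ic\big)-2\psi(1). \tag{10}$$
In particular $\operatorname{Im}\Lambda(0)=-\pi\tanh(\pi/2)$.

### 3.2 Large and critical black holes

The zeros of $E\mapsto\mathcal D_E(0)$ are the simple zeros $4k+3$, $k\ge0$. Let $E_k(y)$ be their analytic continuations to small $y$. With $E=4k+3+4h$, the condition $\mathcal D_E(y)=0$ reads
$$y+O(y^3)=-\frac{\mathcal D_E(0)}{\partial_y\mathcal D_E(0)}=\frac{\tan\pi h}{2}\,\frac{\Gamma(k+1+h)}{\Gamma(k+\frac32+h)}.$$
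The first two derivatives of $E_k$ at $y=0$ are therefore positive:
$$\dot E_k=\frac{8\,\Gamma(k+\frac32)}{\pi\,k!},\qquad \ddot E_k=\tfrac12\dot E_k^2\left[\psi(k+\tfrac32)-\psi(k+1)\right]. \tag{11}$$

**Proposition 1.** *Fix a bounded window of $E$. For small $b$, large $n$ and complex $|s|\le b/\sqrt n$, $|u|\le b$, the QNMs in the window are simple and holomorphic in $(s,u)$. They are given uniformly by*
$$\Omega_k=n+\ell+E_k(y_*)+O\Big(\frac{\ln^2n}{n}\Big),\qquad y_*=\frac{ns+1-\ell+\Lambda(u)}{\sqrt{2n}}. \tag{12}$$

*Proof.* Put $X=2\ln n$. Since $s=O(n^{-1/2})$, the function $x^2U$ near the horizon and the function $U$ from there up to $X$ differ by $O(1/n)$ from their limits with $\nu=0$. Also $\int_{x_1}^Xx|U|\,dx$ is bounded. Gronwall's inequality and (10) give
$$\Psi_{\rm in}(X)=X-\Lambda+O(X^3/n),\qquad \Psi_{\rm in}'(X)=1+O(X^2/n).$$
Let $y_X$ be the value of $y$ at $X$. By Lemma 2, the Wronskian of the normalizable and ingoing solutions is
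$$\mathcal D_E(y_X)-\frac{X-\Lambda}{\sqrt{2n}}\,\partial_y\mathcal D_E(y_X)+O(X^2/n)=\mathcal D_E(y_*)+O(X^2/n).$$
It is holomorphic in $(E,s,u)$. Rouché's theorem and the implicit function theorem finish the proof. ∎

### 3.3 Small black holes

Pure AdS has the normal frequencies $\Omega_k^0=n+\ell+2k+1$. Their eigenfunctions are
$$\Phi\propto(1-\tau)^{\alpha/2}(1+\tau)^{\beta/2}P_k^{(\alpha,\beta)}(\tau),\qquad \alpha=\tfrac{n+1}2,\quad \beta=\ell+\tfrac{n-1}2 .$$
Let $s_n\to s_\infty<0$ be real, and define
$$\varepsilon_n=\Phi^2\big|_{\xi=s_n}\Big/\int_{-\infty}^\infty\Phi^2\operatorname{sech}^2\xi\,d\xi=(\cosh s_\infty)^{-n+o(n)}.$$

**Proposition 2.** *Let $s=s_n+z/n$, with $z$ in a small complex disc about 0 and $u$ in a small complex disc about a point of $(0,1)$. For large $n$, the QNMs in a bounded window of $E$ are simple and holomorphic in $(z,u)$. They are given uniformly by*
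$$\Omega_k=\Omega_k^0-4\nu\varepsilon_n\left[K(u)e^{2\nu z}+o(1)\right],\qquad \nu=\tfrac12|\tanh s_\infty|. \tag{13}$$

*Proof.* Here we use $x=n(\xi-s_n)$, so the horizon is at $x=z$.

*Step 1: counting the modes.* By (9), $\Psi_{\rm in}'/\Psi_{\rm in}$ is close to $\nu$ at a large fixed $x_1$. Repeat the proof of Lemma 2 between $x_1$ and a fixed, large negative value of $y$.

On this interval $\operatorname{Re}W\ge1$. Also $2n|U_1|\le C(1+y^4)/n$, because either $|y|\ge b\sqrt n$ or $x\ge bn$. The boundary term at $x_1$ has the favorable sign in the analogue of (7), and it is exponentially small in Green's identity.

Thus $\Psi_{\rm in}\propto\mathcal D_E(-y)+O(1/n)$ for bounded $y$. The Wronskian converges to that of the harmonic oscillator, whose zeros are the simple zeros $E=2k+1$. There is exactly one QNM near each of them and no other. It remains to locate it.

*Step 2: the AdS Green function.* Normalize $\Phi=1$ at $x=0$. On the scale $\tau\sim n^{-1/2}$ the Jacobi polynomial tends to a multiple of the Hermite polynomial $H_k(y)$, so all its zeros are $O(n^{-1/2})$. Define the envelope
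$$M(x)\propto(1-\tau)^{\alpha/2}(1+\tau)^{\beta/2}(|\tau|+n^{-1/2})^k,\qquad M(0)=1.$$
It satisfies
$$|\Phi|\le CM,\qquad M'/M=-\tau/2+O(n^{-1/2}). \tag{14}$$
For $|\xi|\ge|s_\infty|/2$, $|\Phi|$ is comparable to $M$ and $\Phi'/\Phi$ obeys the same estimate. By Laplace's method, the integrals of $M^2\operatorname{sech}^2\xi$ and $\Phi^2\operatorname{sech}^2\xi$ are comparable and concentrate at $\xi=0$.

Choose a second AdS solution $\chi$ with $\chi\Phi'-\chi'\Phi=1$ and with Cauchy data at most $n^C/M$ at $\xi=0$. This is possible because $H_k$ has no double zero. Put $\sigma^2=\tau^2/4+1/n$. Since $U_0=\sigma^2+O(1/n)$ and $\sigma'=O(1/n)$,
$$\left|\partial_x\ln(\sigma^2\chi^2+\chi'^2)\right|\le|\tau|+Cn^{-1/2}.$$
Together with (14), this gives $\kappa:=M|\chi|\le e^{C\sqrt n}$ for $|\xi|\le|s_\infty|/2$.

Outside that interval, integrate $(\chi/\Phi)'=-\Phi^{-2}$ from the nearer endpoint $x_e$. This gives $\kappa(x)\le C+e^{C\sqrt n}M(x)^2/M(x_e)^2$. Hence
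$$\kappa\le e^{C\sqrt n}\ \text{ for all }x\ge0,\qquad \kappa\le C\ \text{ for }0\le x\le bn. \tag{15}$$
At fixed $x$ we have $\Phi\to e^{\nu x}$, and the same integration gives $\chi\to e^{-\nu x}/(2\nu)$.

*Step 3: the normalizable solution.* Set $\Omega^2=(\Omega_k^0)^2+4n\varepsilon_n\lambda$ with $\lambda$ bounded. By (5), the potential differs from that of $\Phi$ by
$$\tilde U=U_1-\frac{\lambda\varepsilon_n}{n}\operatorname{sech}^2\xi .$$
We solve
$$\Psi(x)=\Phi(x)+\int_x^\infty\left[\chi(x)\Phi(v)-\Phi(x)\chi(v)\right]\tilde U(v)\Psi(v)\,dv \tag{16}$$
in the norm $\sup_{x\ge x_1}|\Psi|/M$. The integral operator is bounded by the supremum of
$$I(x)=C\int_x^\infty|\tilde U(v)|\left[\kappa(x)\frac{M(v)^2}{M(x)^2}+\kappa(v)\right]dv .$$

Since $2\nu<1$, (14) gives $M(v)^2/M(x)^2\le e^{(1-b)(v-x)}$. By (15), $U_1$ therefore contributes at most $Ce^{-x/2}$.

For the other part of $\tilde U$, the term with $\kappa(v)$ is $O(\varepsilon_ne^{C\sqrt n})$. So is the first term when $\xi\ge0$, since then $M(v)/M(x)\le e^{C\sqrt n}$. When $\xi\le0$, the definition of $\varepsilon_n$ bounds the first term by $C\kappa(x)/M(x)^2$, and (14) gives $M(x)\ge e^{bx}$ there.

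Altogether $I(x)\le C(e^{-bx}+e^{-bn})$. For large $x_1$ and $n$, (16) is a contraction. Its solution is normalizable, holomorphic in $(\lambda,z,u)$, and satisfies
$$|\Psi-\Phi|\le C(e^{-bx}+e^{-bn})M .$$

*Step 4: matching.* The last bound and the concentration at $\xi=0$ imply
$$\frac{\varepsilon_n}{n}\int_x^\infty\Phi\Psi\operatorname{sech}^2\xi\,dv\to1 .$$
Along any locally convergent subsequence, dominated convergence applies to the $U_1$ term of (16). The limit solves the near zone equation and behaves as
$$e^{\nu x}-\frac{\lambda}{2\nu}e^{-\nu x}+O(e^{(\nu-1)x}).$$
Because $2\nu<1$, this determines the limit uniquely, so the whole sequence converges.

By (9), shifted by $z$, the Wronskian with $\Psi_{\rm in}$ converges locally uniformly to a nonzero multiple of $\lambda+2\nu Ke^{2\nu z}$. Hurwitz's theorem and $\Omega-\Omega_k^0\sim2\varepsilon_n\lambda$ give (13). ∎

### 3.4 The fundamental mode

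In both phases, $k=0$ has the lowest frequency among the modes with bounded damping. Suppose instead that along a sequence $\operatorname{Im}\Omega$ is bounded, $\operatorname{Re}\Omega\ge0$ and $n-\operatorname{Re}\Omega\to\infty$. Then $\operatorname{Re}U_0>0$ by (5). Identity (7), written in $x$, and $|U_1|\le Ce^{-x}$ bound $\int_{x_1}^\infty|\Psi'|^2dx$ in terms of the Cauchy data at a large $x_1$. A subsequence converges to (8) with some $0\le w\le1/2$. The corresponding $\Psi$ grows like $e^{\nu x}$ or $x$, a contradiction.

The formulas with $k=\ell=0$ can be compared with Table 1 of [5], where $q=1$. We keep $E_0(y)$ to second order in (12).

| Quantity | Formula | From the data of [5] |
|---|---|---|
| $\Omega$, for $d=11$, $r_H=5.14764$ | $11.88-1.64i$ | $11.72-1.66i$ |
| $10^3(\Omega-8)$, for $d=9$, $r_H=1.04018$ | $-6.1-1.9i$ | $-6.2-2.9i$ |

This comparison plays no part in the proofs.

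## 4 QNM slopes in the isobaric phase transition

Write $\omega=\omega_r+i\omega_{im}$. Let $\mu_S$ and $\mu_L$ be the slopes $d\omega_{im}/d\omega_r$ along the small and large branches at coexistence. By Lemma 1, the limiting parameters of the small hole are
$$w=\frac{\sqrt p}{1+p},\qquad \nu=\frac{1-p}{2(1+p)},\qquad c=1-w .$$
Define $A(v)=\arctan(\tan\pi\nu\,\tanh\pi v)$ and
$$Z=\frac{2\nu c}{c^2-w^2}+i\left[\psi(\tfrac12+\nu-ic)-\psi(\tfrac12-\nu-ic)\right],\qquad \Theta=A(w)+A(c)-\arg Z. \tag{17}$$

**Lemma 3.** *For all $p\in(0,1)$, $Z\ne0$ and $0<\Theta<\pi$. The equation $\Theta=\pi/2$ has exactly one root $p_*$, and $0.25<p_*<0.254$. Moreover $\Theta>\pi/2$ exactly when $p<p_*$.*

*Proof.* Put $\theta=\arg Z$ and $F=A(w)+A(c)$. We use the variable $\nu\in(0,\frac12)$, which decreases with $p$, and note that $dc/d\nu=\nu/w$. The reflection formula gives
$$\operatorname{Im}Z=\frac{\pi\sin2\pi\nu}{\cosh2\pi c+\cos2\pi\nu}>0 .$$
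For the real part, let
$$Q_j=[(j+\tfrac12-\nu)^2+c^2][(j+\tfrac12+\nu)^2+c^2],\qquad Q_j^0=[j^2+c^2][(j+1)^2+c^2].$$
The digamma series gives
$$\frac{\operatorname{Re}Z}{2\nu c}=\frac1{2c-1}-\sum_{j\ge0}\frac{2j+1}{Q_j}.$$
Add and subtract the telescoping sum $\sum_j(2j+1)/Q_j^0=c^{-2}$. The result is $\operatorname{Re}Z=2\nu cw^2\sum_jB_j$, where
$$B_0=\frac{5c^2-6c+3}{(2c-1)(1+c^2)(5c^2-4c+1)},\qquad B_j=\frac{(2j+1)[2j(j+1)+w^2-2c^2]}{Q_jQ_j^0}\quad(j\ge1).$$
All these terms are positive. Hence $0<\theta<\pi/2$ and $\Theta<\pi$. The sine product gives
$$\tan\theta=\frac{4\pi^2\prod_{j\ge2}(1-4\nu^2/j^2)}{(\cosh2\pi c+\cos2\pi\nu)\,c\sum_jB_j}. \tag{18}$$

*The range $\nu\le1/4$.* Here $\tan\pi\nu\le1$, so $\Theta<F<\pi/2$. Also $c(2c-1)B_0>1.32$ and $2c-1\le4\nu^2\le\nu$. Then (18) gives
$$\tan\theta<2.6\,\nu<\pi\nu\tanh(\pi/2)<\tan A(c),$$
so $\Theta>0$.

*A derivative bound for $\nu\ge1/4$.* Here $c>0.566$, $\cos2\pi\nu\le0$ and $w/\nu\le\sqrt3$. Thus
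$$\frac d{dc}\ln(\cosh2\pi c+\cos2\pi\nu)\ge2\pi\,\frac{\sinh2\pi c-\sqrt3}{\cosh2\pi c}>5.6 .$$
On the other hand,
$$-\frac d{dc}\ln[c(2c-1)B_0]=\frac{10c-4}{5c^2-4c+1}+\frac{6-10c}{5c^2-6c+3}+\Big(\frac{2c}{1+c^2}-\frac1c\Big)<5+0.3+0 .$$
For $j\ge1$ the corresponding quantity is at most 3. Indeed, the numerator of $B_j$, $Q_j$ and $Q_j^0$ each contribute at most 2 (note that $\partial_\nu Q_j<0$), and $c(2c-1)$ contributes at most $-3$.

By (18), the ratio $N=\tan\theta/(2c-1)$ therefore decreases. This implies
$$\frac{d\theta}{d\nu}\le\frac{2\nu}{w}N. \tag{19}$$
Direct differentiation gives
$$\frac{dF}{d\nu}=\pi\frac{\sinh2\pi w-\frac\nu w\sin2\pi\nu}{\cosh2\pi w+\cos2\pi\nu}+\pi\frac{\sinh2\pi c+\frac\nu w\sin2\pi\nu}{\cosh2\pi c+\cos2\pi\nu}\ge\pi\tanh2\pi c>3.1 .$$
The first fraction is nonnegative because $\nu\sin2\pi\nu\le2\pi\nu(\frac12-\nu)\le2\pi w^2$.

*Three evaluations.*

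- At $\nu=0.25$, keeping only $B_0$ in (18) gives $N<1.25$.
- At $\nu=0.3$ we have $w=0.4$, $c=0.6$ and $p=1/4$. To four decimals, $B_0=11.0294$, $B_1=0.2686$ and $B_2=0.0329$. The bound $B_j<2(2j+1)/[j(j+1)]^3$ makes the remaining sum less than $1/54$. With $\operatorname{Im}Z=0.13968$ to five decimals, we obtain $0.2136<\tan\theta<0.2141$, so $N<1.071$. Since $\tan(F-\pi/2)=0.2165\ldots$, we have $0<\Theta-\pi/2<0.003$.
- At $\nu=0.4$, $\tan A(w)>2.26$ and $\tan A(c)>3$, so $\tan(F-\pi/2)>1.09$.

By (19), $d\Theta/d\nu>1.2$ on $[0.25,0.3]$ and $d\Theta/d\nu>0.2$ on $[0.3,0.4]$. For $\nu\ge0.4$ we have $\tan\theta<1.071<\tan(F-\pi/2)$, so $\Theta>\pi/2$.

Hence $\Theta$ is positive and crosses $\pi/2$ exactly once, at a point $\nu\in(0.2975,0.3)$. The relation $p=(1-2\nu)/(1+2\nu)$ gives the stated interval. ∎

**Theorem 1.** *Fix $\ell$ and $k$, and let $d\to\infty$ with $P/P_c\to p\in(0,1)$, $p\ne p_*$. In the isobaric process,*
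$$\mu_S\to-\tan\Theta,\qquad \mu_L\sim-\frac{\pi\tanh(\pi/2)}{\sqrt{2n}}\,\frac{\ddot E_k}{\dot E_k}<0. \tag{20}$$
*Thus, for all sufficiently large $d$, the slope changes sign across the transition if $p<p_*$ and keeps its sign if $p>p_*$.*

*Proof.* Consider first any real hole with $s=O(1/n)$ and $u=O(n^{-2})$. This covers both the coexisting large hole and the critical hole. Cauchy's estimates applied to (12) give
$$\partial_s\Omega_k=\sqrt{\frac n2}\,\frac{dE_k}{dy}(y_*)+O\Big(\frac{\ln^2n}{\sqrt n}\Big),\qquad \partial_u\Omega_k=O(n^{-1/2}).$$
On an isobar $du/ds=O(nu)$ by (1). Expanding at $y_*=0$, the derivative $V_k=d\Omega_k/ds$ along the isobar satisfies
$$\operatorname{Re}V_k=\sqrt{\frac n2}\,\dot E_k+O(1),\qquad \operatorname{Im}V_k=-\frac\pi2\tanh\Big(\frac\pi2\Big)\ddot E_k+o(1). \tag{21}$$
This gives $\mu_L$.

For the small hole, (1) gives $du/dz\to-2u$. Differentiate (13), using $2u\,\partial_uc=(c^2-w^2)/w$, to get
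$$\frac{d\Omega_k}{dz}=-4\nu\varepsilon_n\left[\frac{c^2-w^2}{w}KZ+o(1)\right].$$
The reflection formula shows that $g(v)$ is a positive multiple of $1/\cos\pi(\nu-iv)$, so $\arg g(v)=-A(v)$. Since $\Gamma(-2\nu)<0$,
$$K=-|K|\,e^{-i[A(w)+A(c)]}. \tag{22}$$
The argument of $d\Omega_k/dz$ therefore tends to $-\Theta$. Lemma 3 completes the proof. ∎

The pressure $0.1P_c$ used in [5] lies below the threshold. As the small hole grows its damping always increases, but its oscillation frequency falls for $p<p_*$ and rises for $p>p_*$.

At the critical point the two slopes merge. The transition shows up instead in the speed at which the frequency moves along its trajectory.

**Theorem 2.** *Fix $\ell$, $k$ and a sufficiently large $d$. At the critical point $V_k$ satisfies (21), so its real and imaginary parts are both nonzero. As $T\to T_c$ on the critical isobar,*
$$\omega-\omega_c\sim\frac{V_k}{L_c}\left[\frac{6(T/T_c-1)}{2d-5}\right]^{1/3}. \tag{23}$$
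*As $T\to T_c$ along the coexistence curve,*
$$\omega_L-\omega_S\sim\frac{2V_k}{L_c}\left[\frac{6(1-T/T_c)}{2d-5}\right]^{1/2}. \tag{24}$$

*Proof.* By Proposition 1, $\omega$ is analytic in $(\eta,P)$ near the critical point, and $\partial_\eta\omega=V_k/L_c$ there. Insert (2) and (3). ∎

Thus $\partial_T\omega_r$ and $\partial_T\omega_{im}$ both diverge like $|T-T_c|^{-2/3}$ on the critical isobar, as the heat capacity does. The coefficient of $(1-T/T_c)^{1/2}$ in $L_c(\omega_L-\omega_S)$ tends to $\sqrt6\,\dot E_k$ as $d\to\infty$. For the fundamental mode this limit is $4\sqrt{6/\pi}$.

## 5 QNM slopes in the isothermal phase transition

At fixed temperature both $r_H$ and $L$ vary. Their competition was examined numerically in [4, 5], and our formulas decide it in high dimension.

**Theorem 3.** *Fix $\ell$ and $k$, and let $d\to\infty$ with $T/T_c$ tending to any value in $(0,1)$. In the isothermal process,*
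$$\mu_S\sim-8\nu^2\varepsilon_n\operatorname{Im}K<0,$$
*while $\mu_L$ has the negative asymptotic value (20). So for all sufficiently large $d$ the slope keeps its sign across the transition. At fixed large $d$, as $P\to P_c$ on the critical isotherm,*
$$\omega-\omega_c\sim\frac{V_k}{L_c}\left[\frac{3(1-P/P_c)}{2(d-2)}\right]^{1/3}. \tag{25}$$

*Proof.* The coexistence pressure increases with $T$ by the Clapeyron relation, so Lemma 1 applies with $p=\lim(T/T_c)^2$. Put $\zeta=\ln L$, so that $L\,d\omega=d\Omega-\Omega\,d\zeta$.

For the small hole, logarithmic differentiation of (1) at fixed $T$ and $q$ gives
$$d\zeta=O(1)\,ds-\frac{1+o(1)}{1-u}\,du,\qquad -(2n-2)\,d\zeta=\frac{du}u+(2n+O(1))\,ds .$$
Hence $ds/d\zeta\to-1$ and $du/d\zeta=O(1)$. Since $dz=n\,ds$, Proposition 2 yields
$$L\frac{d\omega_r}{d\zeta}\sim-n,\qquad L\frac{d\omega_{im}}{d\zeta}=8n\nu^2\varepsilon_n\left[\operatorname{Im}K+o(1)\right].$$
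By (22), $\operatorname{Im}K>0$. This proves the formula for $\mu_S$.

For the large hole, Lemma 1 and (1) give $d\zeta/ds\sim1/n$, and $du/ds$ is exponentially small. Therefore $L\,d\omega/ds=V_k-1+o(1)$. By (21) the leading slope is that of (20).

Finally, on the critical isotherm (2) gives $\eta^3\sim3(1-P/P_c)/(2n)$. The analyticity used in Theorem 2 then gives (25). ∎

## 6 Conclusion

We have computed the low scalar QNMs of the coexisting and critical RN-AdS black holes in high dimension, with error estimates that control their derivatives. The isobaric sign change reported in [5] for one mode, one pressure and $d\le11$ holds for every fixed multipole and overtone in all sufficiently high dimensions, provided $P/P_c<p_*$. It fails for $p_*<P/P_c<1$, although the transition there is still of first order. The absence of an isothermal sign change extends to every fixed reduced temperature.

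The slope does not detect the second order transition, in agreement with [4, 5]. The frequencies themselves do, through the singular laws (23)–(25).

Our estimates do not give an explicit dimension beyond which the theorems apply. That dimension may depend on the mode, and it can be chosen uniformly for $p$ in compact subsets of $(0,1)$ that avoid $p_*$. The number $p_*$ is the limiting threshold and should not be used in low dimension: in $d=4$ the sign change is still seen numerically at $P=0.5P_c$ [8].

## References

[1] G. T. Horowitz and V. E. Hubeny, Phys. Rev. D 62 (2000) 024027.

[2] A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D 60 (1999) 064018.

[3] D. Kubizňák and R. B. Mann, JHEP 07 (2012) 033; S. Gunasekaran, D. Kubizňák and R. B. Mann, JHEP 11 (2012) 110.

[4] Y. Liu, D.-C. Zou and B. Wang, JHEP 09 (2014) 179, arXiv:1405.2644.

[5] M. Chabab, H. El Moumni, S. Iraoui and K. Masmar, Eur. Phys. J. C 76 (2016) 676, arXiv:1606.08524.

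[6] S. Mahapatra, JHEP 04 (2016) 142, arXiv:1602.03007.

[7] B. Liang, S.-W. Wei and Y.-X. Liu, arXiv:1712.01545.

[8] L.-X. Li and Z.-W. Feng, arXiv:2608.01200.

[9] Y.-Q. Chen, D.-C. Zou, M. Zhang, X. Zhang, B. Liu and R.-H. Yue, arXiv:2610.15508.

[10] X. Guo, Y. Lu, B. Mu and P. Wang, arXiv:2205.02122; B. Shukla, P. P. Das, D. Dudal and S. Mahapatra, arXiv:2404.02095.

[11] R. Emparan, R. Suzuki and K. Tanabe, JHEP 06 (2013) 009, arXiv:1302.6382.

[12] E.-D. Guo, M. Li and J.-R. Sun, arXiv:1512.08349.

[13] M. Rozali and B. Way, arXiv:1807.10283.

[14] R. Emparan, R. Suzuki and K. Tanabe, arXiv:1502.02820.

[15] R. Emparan and K. Tanabe, arXiv:1401.1957.

[16] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press (2010), Chapters 5, 12, 15 and 18.
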